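\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\C}{\mathbb C}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\KKcat}{\mathfrak{KK}}
\newcommand*{\Tri}{\mathfrak T}
\newcommand*{\Abel}{\mathfrak A}
\newcommand*{\Ideal}{\mathfrak I}
\newcommand*{\Boot}{\mathfrak B}
\newcommand*{\Gen}{\langle\mathfrak P_{\Ideal}\rangle}
\newcommand*{\Rep}{\mathcal R}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

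\begin{document}

\title{Obstruction classes from long exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We describe the obstruction class of Bentmann and Meyer through the
  long exact sequences of two mapping cones.  This reduces Meyer's
  general formula for this class to the axiom on morphisms of exact
  triangles.  We also give a short proof of his formula for the
  obstruction class in terms of filtrated K-theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let \(F\colon\Tri\to\Abel\) be a universal homological invariant on a
triangulated category.  If \(F(A)\) has projective dimension~\(2\),
then it need not determine~\(A\).  When the objects of~\(\Abel\)
decompose into even and odd parts, Bentmann and Meyer~\cite{BM} record
the missing information in an obstruction class
\(\delta_A\in\Ext^2_\Abel(\Sigma F(A),F(A))\).  The idea is due to
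Bousfield~\cite{Bousfield} and Wolbert~\cite{Wolbert}.  In
applications, \(A\) is the cone of an arrow
\(\varphi\colon B_1\to B_0\) between objects of projective
dimension~\(1\).  The main theorem of Meyer~\cite{Meyer} expresses
\(\delta_A\) through the parity-reversing part of~\(\varphi\).

Meyer's proof assembles a resolution of~\(A\) from resolutions of
\(B_0\) and~\(B_1\).  It identifies two models of the first syzygy by
the Universal Coefficient Theorem.  Then it decomposes the four arrows
in a commuting square by parity and applies a product rule.

Here we read the obstruction class off a long exact sequence instead.
Write \(F(A)=M^+\oplus M^-\) and take any arrow \(g\colon E\to A\) for
which \(F(g)\) has the image~\(M^+\).  Its cone~\(C_g\) gives an exact
sequence
\[
  0\to M^-\to F(C_g)\to\Sigma F(E)\to\Sigma M^+\to0.
\]
The Yoneda class of this sequence does not depend on~\(g\).  And the
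restriction of Meyer's expression to~\(\Sigma M^+\) is minus this
class, as we see by taking for~\(E\) the even part of~\(B_0\).  Each of
these two statements needs one morphism of exact triangles.  Together
with their counterparts for~\(M^-\), they prove the theorem.
Projective objects and the Universal Coefficient Theorem are needed
only to state it.

The longest proof in~\cite{Meyer} concerns \(\Cst\)-algebras with a
finite chain of ideals.  It computes the obstruction class from
filtrated K-theory.  For this, a chain map between two resolutions of
length~\(2\) is written down as four matrices and checked entry by
entry.  We replace this calculation by the fact that the two ways
around a \(3\times3\)-diagram differ by a sign.

Theorems \ref{the:main} and~\ref{the:filtrated} and the two
corollaries below are Meyer's results.  The comparison of cones by a
morphism of triangles also occurs in his proof.  We follow him in
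deducing the corollaries and in the parity count that starts the proof
of Theorem~\ref{the:filtrated}.  Our four-term sequence is modelled on
the classical \(k\)-invariant
\(0\to H_{j+1}\to C_{j+1}/B_{j+1}\to Z_j\to H_j\to0\) of a chain
complex.

Section~\ref{sec:general} proves the general theorem.
Section~\ref{sec:KK} applies it to automorphisms and to unique path
spaces.  Section~\ref{sec:filtrated} treats filtrated K-theory.

\section{The obstruction class as a four-term exact sequence}
\label{sec:general}

We use the language of~\cite{MN:Homology}.  Let \(\Tri\) be a
triangulated category with countable direct sums and \(\Ideal\) a
stable homological ideal with enough projective objects.  These
generate the localising subcategory~\(\Gen\).  Let
\(F\colon\Tri\to\Abel\) be the universal \(\Ideal\)-exact stable
homological functor to an Abelian category.  Assume that \(\Abel\) is
\emph{paired}: \(\Abel=\Abel_+\times\Abel_-\), and \(\Sigma\)
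exchanges the two factors.  We write \(M^\pm\) for the even and odd
parts of an object~\(M\) of~\(\Abel\).

Meyer also lets \(F\) take values in the exact subcategory generated
by its range.  This case is included.  That subcategory has the same
Ext groups between values of~\(F\) because these are computed by the
same projective resolutions.  And if it is paired, then so
is~\(\Abel\), because each object of~\(\Abel\) is a cokernel of an
arrow between projective objects of the form~\(F(P)\).

We describe Ext groups by Yoneda extensions and denote the Yoneda
product by a dot.  For each arrow \(u\colon B\to A\), choose an exact
triangle \(B\to A\to C_u\to\Sigma B\).  Given
\(E'\xrightarrow{h}E\xrightarrow{g}A\), the axiom on morphisms of
triangles gives a commuting diagram
\begin{equation}
  \label{eq:cones}
  \begin{tikzcd}
    F(A) \arrow[r] \arrow[d, equal] &
    F(C_{gh}) \arrow[r] \arrow[d] &
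    \Sigma F(E') \arrow[d, "\Sigma F(h)"] \\
    F(A) \arrow[r] & F(C_g) \arrow[r] & \Sigma F(E).
  \end{tikzcd}
\end{equation}

If \(F(u)=0\), then \(F(A)\into F(C_u)\prto\Sigma F(B)\) is an
extension.  Let
\[
  [u]\in\Ext^1_\Abel\bigl(\Sigma F(B),F(A)\bigr)
\]
be its class.  This is the usual \(e\)-invariant
(compare~\cite{Adams}).  It is additive in~\(u\) and natural in \(A\)
and~\(B\).  It is also the class that the Universal Coefficient
Theorem assigns to~\(u\) when that theorem applies.  Indeed, there
\(u=cw\) for an \(\Ideal\)-exact triangle
\(P_1\to P_0\to B\xrightarrow{w}\Sigma P_1\) with projective
\(P_0,P_1\), and the class assigned to~\(u\) is that of the
cocycle~\(F(c)\).  Since \([w]\) is the class of the suspended
resolution, this is \(F(c)\cdot[w]=[u]\).

A \emph{split object} is an object with a chosen decomposition
\(B=B^+\oplus B^-\) such that \(F(B^\pm)\) belongs to~\(\Abel_\pm\).
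An object of~\(\Gen\) with a projective resolution of length~\(1\) has
such a decomposition.  This is because objects of~\(\Abel\) of
projective dimension at most~\(1\) lift to~\(\Gen\), uniquely up to
isomorphism \cite[Proposition~2.3]{BM}.  An arrow~\(\varphi\) between
split objects is a \(2\times2\)-matrix.  Let \(\varphi^0\) be its
diagonal part and \(\varphi^1\) its off-diagonal, or parity-reversing,
part.  Then \(F(\varphi^1)=0\).

A \emph{presentation} of~\(A\) is a pair of arrows
\(B_1\xrightarrow{\varphi}B_0\xrightarrow{p}A\) with split objects
\(B_0,B_1\), such that \(p\varphi=0\) and
\[
  \xi\colon\quad F(B_1)\into F(B_0)\prto F(A)
\]
is an extension.  Its boundary map is
\[
  \partial\colon\Ext^1_\Abel\bigl(\Sigma F(B_1),F(A)\bigr)\to
  \Ext^2_\Abel\bigl(\Sigma F(A),F(A)\bigr),\qquad
  \eta\mapsto\eta\cdot\Sigma\xi.
\]

Suppose that \(A\) belongs to~\(\Gen\) and has a projective resolution
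of length~\(2\).  Choose an \(\Ideal\)-exact triangle
\(D\xrightarrow{\gamma}P\xrightarrow{q}A\to\Sigma D\) with projective
\(P\).  Then \(D\) has a projective resolution of length~\(1\), so
that \((\gamma,q)\) is a presentation.  The \emph{obstruction class}
is defined by
\begin{equation}
  \label{eq:delta}
  \delta_A=\partial\bigl(F(q)\cdot[\gamma^1]\bigr).
\end{equation}
In the terms of~\cite{BM}, this is the relative obstruction class
of~\(A\) and the canonical lifting of~\(F(A)\), which is the cone
of~\(\gamma^0\).

\begin{theorem}[{\cite[Theorem~3.2]{Meyer}}]
  \label{the:main}
  Let \(B_1\xrightarrow{\varphi}B_0\xrightarrow{p}A\to\Sigma B_1\) be
  an exact, \(\Ideal\)-exact triangle, where \(B_0\) and~\(B_1\)
  belong to~\(\Gen\) and have projective resolutions of length~\(1\).
  Then
  \[
    \delta_A=\partial\bigl(F(p)\cdot[\varphi^1]\bigr).
  \]
  More generally, this holds for any presentation \((\varphi,p)\) of
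  an object~\(A\) whose obstruction class is defined.
\end{theorem}

We prove this by describing the right hand side in terms of~\(A\)
alone.  Let \(M=F(A)\).  If \(g\colon E\to A\) is an arrow for which
\(F(g)\) has the image~\(M^\pm\), then the long exact sequence for its
cone gives an exact sequence
\[
  S(g)\colon\quad
  0\to M^\mp\to F(C_g)\to\Sigma F(E)
  \xrightarrow{\Sigma F(g)}\Sigma M^\pm\to0.
\]

\begin{lemma}
  \label{lem:k}
  The class \(k^\pm(A)\in\Ext^2_\Abel(\Sigma M^\pm,M^\mp)\) of
  \(S(g)\) does not depend on~\(g\).
\end{lemma}

\begin{proof}
  Two choices \(g_1,g_2\) both factor through
  \(g=(g_1,g_2)\colon E_1\oplus E_2\to A\), and \(F(g)\) again has the
  image~\(M^\pm\).  So \eqref{eq:cones} gives morphisms
  \(S(g_1)\to S(g)\leftarrow S(g_2)\) that are the identity at both
  ends.
\end{proof}

The group \(\Ext^2_\Abel(\Sigma M,M)\) is the direct sum of the two
groups in the lemma because \(\Abel\) is paired.

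\begin{proposition}
  \label{pro:k}
  Any presentation \((\varphi,p)\) of~\(A\) satisfies
  \[
    \partial\bigl(F(p)\cdot[\varphi^1]\bigr)=-k^+(A)-k^-(A).
  \]
\end{proposition}

\begin{proof}
  By symmetry, it suffices to compare the restrictions
  to~\(\Sigma M^+\).  Let \(h\colon B_1^+\to B_0^+\) and
  \(g\colon B_0^+\to A\) be the components of \(\varphi\) and~\(p\).
  The maps \(F(h)\) and~\(F(g)\) form the even part
  \(\xi^+\colon F(B_1^+)\into F(B_0^+)\prto M^+\) of~\(\xi\).  The
  equation \(p\varphi=0\) says on~\(B_1^+\) that
  \[
    p\varphi^1|_{B_1^+}=-gh.
  \]
  So the left hand side restricts to \(-[gh]\cdot\Sigma\xi^+\).  Since
  \(\Sigma F(B_1^+)\) is odd, \([gh]\) is represented by the odd part
  \(M^-\into F(C_{gh})^-\prto\Sigma F(B_1^+)\) of its defining
  extension.  Hence \([gh]\cdot\Sigma\xi^+\) is the top row in
  \[
    \begin{tikzcd}[column sep=scriptsize]
      0 \arrow[r] & M^- \arrow[r] \arrow[d, equal] &
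      F(C_{gh})^- \arrow[r] \arrow[d] &
      \Sigma F(B_0^+) \arrow[r] \arrow[d, equal] &
      \Sigma M^+ \arrow[r] \arrow[d, equal] & 0 \\
      0 \arrow[r] & M^- \arrow[r] & F(C_g) \arrow[r] &
      \Sigma F(B_0^+) \arrow[r] & \Sigma M^+ \arrow[r] & 0.
    \end{tikzcd}
  \]
  The bottom row is \(S(g)\), and the diagram commutes
  by~\eqref{eq:cones}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  The triangle in the theorem is a presentation.  It also shows that
  \(A\) belongs to~\(\Gen\) and has a projective resolution of
  length~\(2\), so that \(\delta_A\) is defined.  Apply
  Proposition~\ref{pro:k} to \((\varphi,p)\) and to the presentation
  \((\gamma,q)\) in~\eqref{eq:delta}.  Both sides of the asserted
  formula are \(-k^+(A)-k^-(A)\).
\end{proof}

\section{Obstruction classes in two Kasparov categories}
\label{sec:KK}

From now on, Abelian groups are countable and \(\Z/2\)-graded, and
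\(\Ext\) without decoration means \(\Ext^1\) of such groups.  Objects
of the bootstrap class in~\(\KKcat\) split for the
invariant~\(\K_*\), and we choose splittings for them.

\subsection{Automorphisms}

Let \(\Tri=\KKcat^\Z\) and let \(F\) be K-theory, viewed as a module
over \(\Lambda=\Z[x,x^{-1}]\).  Let \(A\) be in the bootstrap class,
\(\alpha\) an automorphism of~\(A\), and \(M=\K_*(A)\).  The standard
extension
\begin{equation}
  \label{eq:Z}
  \Lambda\otimes M\xrightarrow{x\otimes\alpha_*^{-1}-1}
  \Lambda\otimes M\prto M
\end{equation}
identifies \(\Ext^2_\Lambda(\Sigma M,M)\) with the cokernel of the map
\(t\mapsto\alpha_*t\alpha_*^{-1}-t\) on \(\Ext(\Sigma M,M)\).

\begin{corollary}[{\cite[Theorem~4.1]{Meyer}}]
  The class \(-[\alpha^1]\cdot\alpha_*^{-1}\) represents~\(\delta_A\)
  in this cokernel.
\end{corollary}

\begin{proof}
  Let \(\Z\) act on \(B=\mathrm C_0(\Z)\otimes A\) by the
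  shift~\(\sigma\) on the first factor.  There is an adjunction
  \(\KK^\Z_0(B,A')\cong\KK_0(A,A')\) \cite[Equation~(20)]{MN:BC}.  Let
  \(p\colon B\to A\) be its counit.  Then \(p\circ(\sigma\otimes u)\)
  is adjunct to \(\alpha u\) for \(u\in\KK_0(A,A)\).  So \(p\) and
  \(\varphi=\sigma\otimes\alpha^{-1}-1\) form a presentation that
  lifts~\eqref{eq:Z}, and \(p\varphi^1\) is adjunct to
  \(\alpha(\alpha^{-1})^1\).  The parity-reversing part of
  \(\alpha\alpha^{-1}=1\) gives
  \(\alpha_*\cdot[(\alpha^{-1})^1]=-[\alpha^1]\cdot\alpha_*^{-1}\).
  Now use Theorem~\ref{the:main}.
\end{proof}

\subsection{Unique path spaces}
\label{sec:ups}

Let \(X\) be a countable directed graph with at most one path from any
vertex to any other, and without cycles.  Write \(x\succeq y\) if there
is a path from \(x\) to~\(y\).  The sets \(U_x=\{y: y\succeq x\}\) form
a basis for a topology on~\(X\).  Let \(\Abel^X\) be the category of
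diagrams~\(G\) of groups~\(G_x\) and homomorphisms
\(G_{y,x}\colon G_x\to G_y\) for the edges \(x\to y\).  We take
\(\Tri=\KKcat^X\) and
\[
  F\colon\KKcat^X\to\Abel^X,\qquad F(A)_x=\K_*(A(U_x)).
\]
The functor \(A\mapsto A(U_z)\) to~\(\KKcat\) has a left
adjoint~\(i_z\) \cite[Proposition~3.13]{MN:Bootstrap}.  The objects
\(i_z\C\) generate the bootstrap class \(\Boot^X=\Gen\).

Evaluation at~\(z\) on~\(\Abel^X\) has an exact left adjoint~\(J_z\).
Here \(J_z(N)_x\) is~\(N\) for \(z\succeq x\) and zero otherwise.  Thus
\(\Ext^k_{\Abel^X}(J_z(N),H)\cong\Ext^k(N,H_z)\) for all~\(k\), and
\(F(i_zB)=J_z(\K_*(B))\).  Define exact functors
\[
  L_0G=\bigoplus_xJ_x(G_x),\qquad L_1G=\bigoplus_{x\to y}J_y(G_x).
\]
They form the standard resolution of a quiver representation,
\[
  \kappa_G\colon\quad
  0\to L_1G\xrightarrow{\psi}L_0G\xrightarrow{\varepsilon}G\to0.
\]
Here \(\varepsilon\) is the counit, and \(\psi\) on \(J_y(G_x)\) is
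\(J_y(G_{y,x})\) minus the canonical map \(J_y(G_x)\to J_x(G_x)\).  To
see exactness at the vertex~\(z\), note that
\((L_0G)_z=G_z\oplus W\) and \((L_1G)_z=W\) with
\(W=\bigoplus_{x\succ z}G_x\), by the unique path property.  We have
\(\varepsilon\psi=0\), and \(\varepsilon_z\) is the identity
on~\(G_z\).  The component \(W\to W\) of~\(\psi_z\) is invertible
because it differs from~\(-1\) by a locally nilpotent map.

Both \(L_0G\) and \(L_1G\) have projective dimension at most~\(1\).  So
\(G\) has projective dimension at most~\(2\), and there is a surjection
\[
  \Psi\colon\prod_{x\to y}\Ext(G_x,H_y)\cong\Ext^1_{\Abel^X}(L_1G,H)
  \to\Ext^2_{\Abel^X}(G,H),\qquad\eta\mapsto\eta\cdot\kappa_G.
\]
Its kernel consists of the families
\((t_yG_{y,x}-H_{y,x}t_x)_{x\to y}\) with \(t_x\in\Ext(G_x,H_x)\).  We
say that an element of the product \emph{lifts} its image
under~\(\Psi\).  The sign of~\(\psi\) is chosen so that no sign
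appears in the next result.

\begin{corollary}[{\cite[Theorem~4.9]{Meyer}}]
  \label{cor:inclusions}
  Let \(A\) belong to~\(\Boot^X\) and let \(\iota_{y,x}\) be the
  KK-class of the inclusion \(A(U_x)\subseteq A(U_y)\).  Then
  \(([\iota^1_{y,x}])_{x\to y}\) lifts~\(\delta_A\).
\end{corollary}

\begin{proof}
  In the definition of~\(\kappa_G\), replace \(J_z\), \(G_x\)
  and~\(G_{y,x}\) by \(i_z\), \(A(U_x)\) and~\(\iota_{y,x}\).  This
  gives a presentation \((\varphi,p)\) of~\(A\) with
  \(\xi=\kappa_{F(A)}\).  The canonical maps preserve parity.  So
  \(p\varphi^1\) on \(i_y(A(U_x))\) is adjunct to~\(\iota^1_{y,x}\).
  Now use Theorem~\ref{the:main}.
\end{proof}

The following lemma finds a lifting when the presentation is not the
standard one.  We write \(\xi_x\) for the extension of groups that is
obtained by evaluating an extension~\(\xi\) at~\(x\).

\begin{lemma}
  \label{lem:splice}
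  Let \(\xi\colon G'\into G''\prto G\) and
  \(\eta\colon H\into Y\prto G'\) be extensions in~\(\Abel^X\).
  Suppose that each~\(\eta_x\) has a section
  \(s_x\colon G'_x\to Y_x\), and define its \emph{defects}
  \[
    \theta_{y,x}=Y_{y,x}s_x-s_yG'_{y,x}\colon G'_x\to H_y.
  \]
  Then \((\theta_{y,x}\cdot\xi_x)_{x\to y}\) lifts \(\eta\cdot\xi\).
\end{lemma}

\begin{proof}
  The sections are adjunct to a map \(s\colon L_0G'\to Y\)
  over~\(G'\), and the defects are adjunct to a map
  \(\theta\colon L_1G'\to H\).  By definition, \(s\psi=-\theta\).  So
  \(\eta=-\theta\cdot\kappa_{G'}\).

  The extensions \(L_1\xi\), \(L_0\xi\) and~\(\xi\) are the rows of a
  commuting \(3\times3\)-diagram with the columns \(\kappa_{G'}\),
  \(\kappa_{G''}\) and~\(\kappa_G\).  Hence
  \(\kappa_{G'}\cdot\xi=-L_1\xi\cdot\kappa_G\).  This is the
  \(3\times3\)-splice lemma \cite[Section~VIII.3]{MacLane}, and we
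  recall the reason.  Let \(j\) denote the maps induced by
  \(G'\into G''\).  The exact total complex
  \[
    0\to L_1G'\xrightarrow{(j,-\psi)}L_1G''\oplus L_0G'
    \xrightarrow{(\psi,j)}L_0G''\to G\to0
  \]
  projects onto both spliced sequences.  Both projections are the
  identity on~\(G\).  On \(L_1G'\), the one onto
  \(L_1\xi\cdot\kappa_G\) is~\(\id\) and the one onto
  \(\kappa_{G'}\cdot\xi\) is~\(-\id\).

  Thus \(\eta\cdot\xi=(\theta\cdot L_1\xi)\cdot\kappa_G\).  The
  components of \(\theta\cdot L_1\xi\) are the classes
  \(\theta_{y,x}\cdot\xi_x\).
\end{proof}

\section{Filtrated K-theory for a chain of ideals}
\label{sec:filtrated}

Let \(X=\{1\leftarrow2\leftarrow\dots\leftarrow n\}\) and keep the
functor~\(F\) of Section~\ref{sec:ups}.  A \(\Cst\)-algebra~\(A\)
over~\(X\) has a subquotient \(A[a,b]\) for each interval
\([a,b]\subseteq X\), and \(F(A)_e=\K_*(A[e,n])\).  Filtrated K-theory
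consists of all the groups \(\K_*(A[a,b])\) and the natural maps
between them.  Let \(i\), \(r\) and~\(\beta\) be the maps in the
six-term exact sequences that come from inclusions, quotient maps and
boundaries, respectively.

We need the following facts from \cite[Sections 2 and~3]{MN:Filtrated}.
The functor \(A\mapsto\K_*(A[a,b])\) is represented by an object
\(\Rep_{[a,b]}\).  For a free graded group~\(Q\), the corresponding
direct sum \(\Rep_{[a,b]}\otimes Q\) of suspensions represents
\(A\mapsto\Hom(Q,\K_*(A[a,b]))\).  The group of natural
transformations from \(\K_*(A[c,d])\) to \(\K_*(A[a,b])\) is infinite
cyclic in two cases, with the generator
\begin{equation}
  \label{eq:tau}
  \tau_{[c,d]}^{[a,b]}=
  \begin{cases}
    [c,d]\xrightarrow{r}[c,b]\xrightarrow{i}[a,b]
    &\text{if }a\le c\le b\le d\quad\text{(even)},\\
    [c,d]\xrightarrow{\beta}[d+1,b]\xrightarrow{i}[a,b]
    &\text{if }c<a\le d+1\le b\quad\text{(odd)}.
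  \end{cases}
\end{equation}
We write \([c,d]\to[a,b]\) in these cases.  Otherwise, the group
vanishes.  By the Yoneda Lemma,
\(\K_*((\Rep_{[c,d]}\otimes Q)[a,b])\) is a copy
\(\tau_{[c,d]}^{[a,b]}Q\) of~\(Q\) if \([c,d]\to[a,b]\), and zero
otherwise.  For \(b<n\), the six-term sequence of
\(A[b+1,n]\into A[a,n]\prto A[a,b]\) is represented by an exact
triangle
\begin{equation}
  \label{eq:triangle}
  \Rep_{[a,b]}\otimes Q\xrightarrow{r^*}
  \Rep_{[a,n]}\otimes Q\xrightarrow{i^*}
  \Rep_{[b+1,n]}\otimes Q\xrightarrow{\beta^*}
  \Sigma(\Rep_{[a,b]}\otimes Q).
\end{equation}
Its arrows map a generator \(q\in Q\) to \(r(q)\), \(i(q)\)
and~\(\beta(q)\).  As in~\cite{Meyer}, the sign convention
for~\(\beta\) is the one that makes this triangle exact.

Finally, any object~\(A\) of~\(\Boot^X\) has a resolution
\begin{equation}
  \label{eq:resolution}
  0\to P_1\xrightarrow{\varphi}P_0\xrightarrow{f}A\to0,\qquad
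  P_m=\bigoplus_{[a,b]}\Rep_{[a,b]}\otimes Q_m[a,b],
\end{equation}
with free groups \(Q_m[a,b]\), which is exact on filtrated K-theory.
Fix any such resolution.  The arrows \(f\) and~\(\varphi\) correspond
to homomorphisms
\[
  f[c,d]\colon Q_0[c,d]\to\K_*(A[c,d]),\qquad
  \varphi_{[a,b]}^{[c,d]}\colon Q_1[a,b]\to Q_0[c,d],
\]
where \(\varphi\) maps \(q\in Q_1[a,b]\) to
\(\sum_{[c,d]\to[a,b]}\tau_{[c,d]}^{[a,b]}\varphi_{[a,b]}^{[c,d]}(q)\).
So \(\varphi_{[a,b]}^{[c,d]}\) has the same degree as
\(\tau_{[c,d]}^{[a,b]}\).

For \(b<n\), let \(T(a,b)\) be the set of intervals \([c,d]\) with
\begin{equation}
  \label{eq:T}
  a\le c\le b<d=n\qquad\text{or}\qquad c<a\le d+1\le b.
\end{equation}
This condition is written \([c,d]\to[a,n]\to[a,b]\) in~\cite{Meyer}.
It implies
\(\tau_{[c,d]}^{[a,b]}=r\circ\tau_{[c,d]}^{[a,n]}\) by the naturality
of \(i\) and~\(\beta\).  Let
\[
  \vartheta_{[a,b]}=\sum_{[c,d]\in T(a,b)}
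  \tau_{[c,d]}^{[a,n]}\circ f[c,d]\circ\varphi_{[a,b]}^{[c,d]}
  \colon Q_1[a,b]\to\K_*(A[a,n]).
\]
For \(1\le e<n\), define an odd homomorphism
\[
  \delta_e\colon\K_*(P_1[e+1,n])
  =\bigoplus_{[a,b]\to[e+1,n]}\tau_{[a,b]}^{[e+1,n]}Q_1[a,b]
  \to\K_*(A[e,n])
\]
to be \(\vartheta_{[a,b]}\) on the summands with \(a=e\) and \(b<n\),
and zero on the others.  Evaluating~\eqref{eq:resolution} at
\([e+1,n]\) gives a free resolution of \(\K_*(A[e+1,n])\).  So
\(\delta_e\) defines a class in
\(\Ext(\Sigma\K_*(A[e+1,n]),\K_*(A[e,n]))\).

\begin{theorem}[{\cite[Theorem~5.17]{Meyer}}]
  \label{the:filtrated}
  The classes of \(\delta_1,\dots,\delta_{n-1}\) lift the obstruction
  class of~\(A\).  So they have the same image under~\(\Psi\) as the
  classes of the inclusions in Corollary~\textup{\ref{cor:inclusions}}.
\end{theorem}

\begin{proof}
  By~\eqref{eq:tau}, \(F(\Rep_{[a,b]})\) is even if \(b=n\) and odd if
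  \(b<n\).  So the gradings on the groups \(Q_m[a,b]\) split \(P_0\)
  and~\(P_1\), and \eqref{eq:resolution} is a presentation.  Consider
  the block of~\(\varphi\) from \([a,b]\) to \([c,d]\).  In the even
  case of~\eqref{eq:tau}, it reverses parity exactly when one of
  \(b,d\) is~\(n\) and the other is not, that is, when \(b<d=n\).  In
  the odd case, we have \(d<n\), and it reverses parity exactly when
  \(b<n\).  So \(\varphi^1\) consists of the blocks with \(b<n\) and
  \([c,d]\in T(a,b)\).  Hence \(f\varphi^1\) vanishes on the summands
  of~\(P_1\) with \(b=n\).  On a summand with \(b<n\), it corresponds
  to \(r\circ\vartheta_{[a,b]}\).  That is, it is the composite
  \[
    \Rep_{[a,b]}\otimes Q_1[a,b]\xrightarrow{r^*}
    \Rep_{[a,n]}\otimes Q_1[a,b]\xrightarrow{u_{[a,b]}}A,
  \]
  where \(u_{[a,b]}\) corresponds to~\(\vartheta_{[a,b]}\).

  Let \(Q=Q_1[a,b]\).  By~\eqref{eq:triangle}, the class \([r^*]\) is
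  that of the extension
  \[
    F(\Rep_{[a,n]}\otimes Q)\into F(\Rep_{[b+1,n]}\otimes Q)
    \prto\Sigma F(\Rep_{[a,b]}\otimes Q).
  \]
  These three diagrams consist of copies of~\(Q\) at the vertices
  \(e\le a\), \(e\le b+1\) and \(a<e\le b+1\), respectively, and are
  zero elsewhere.  All maps between these copies are identity maps.
  So there is a unique section at each vertex.  The defect on the edge
  \(e+1\to e\) is \(\id_Q\) for \(e=a\).  It vanishes for \(e\ne a\)
  because then its source or target is zero.

  Push these extensions out along the maps \(F(u_{[a,b]})\) and
  combine them over all summands of~\(P_1\).  We get an extension of
  \(\Sigma F(P_1)\) by \(F(A)\) that represents
  \([f\varphi^1]=F(f)\cdot[\varphi^1]\).  It has sections at all
  vertices, and its defect on the edge \(e+1\to e\) is~\(\delta_e\).
  By Theorem~\ref{the:main}, its Yoneda product with
  \(\Sigma F(P_1)\into\Sigma F(P_0)\prto\Sigma F(A)\) is~\(\delta_A\).
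  Lemma~\ref{lem:splice} finishes the proof.
\end{proof}

\end{document}
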